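\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CB}{\overline{\mathbb{B}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TP}{\mathcal{T}}
\newcommand{\DC}{\mathcal{K}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\HD}{d_{\mathcal{H}}}
\newcommand{\Rtp}{R_{\mathrm{tp}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmn}{\mathscr{C}^{0,1}_{m,n}}
\newcommand{\Amn}{\mathcal{A}^{\E}_{m,n}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{introdefin}{Definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{rem*}{Remark}
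\numberwithin{equation}{section}

\title[A short proof of isotopy finiteness]
{A short proof of isotopy finiteness and compactness\\
for geometric curvature energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolasi\'nski, Strzelecki and von der Mosel proved that closed Lipschitz
submanifolds of $\R^n$ with bounded diameter and bounded Menger-type or
tangent-point energy fall into finitely many ambient isotopy classes. We
give a short proof which starts from the definition of the energies and
quotes no regularity theory. Graph patches of uniform size are found by
repeatedly doubling a radius, and the isotopy is built by convex
combinations in one patch after another.

The proof gives a scale-invariant bound on the number of isotopy types.
It also yields $C^1$-compactness, lower semicontinuity of the energies,
and minimisers in isotopy classes.
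\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
In this paper we give a new proof of the finiteness and compactness
theorems of Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM18}. Let
$1\le m<n$. We write $\Lmn$ for the class of nonempty compact sets
$\Sigma\subset\R^n$ which are locally bilipschitz homeomorphic to open
subsets of $\R^m$; this includes all closed submanifolds that are locally
Lipschitz graphs. Neither connectedness nor orientability is assumed. The
theorems concern the sets
\[
  \Amn(E,d):=\{\Sigma\in\Lmn:\ \E(\Sigma)\le E,\ \diam\Sigma\le d\},
\]
where $\E$ is one of the following \emph{geometric curvature energies}.
Put
\[
  \DC(x_0,\dots,x_{m+1})
  =\frac{\HM^{m+1}(\conv\{x_0,\dots,x_{m+1}\})}
        {\diam\{x_0,\dots,x_{m+1}\}^{m+2}},
  \qquad
  \frac1{\Rtp(x,y)}=\frac{2\dist(y-x,T_x\Sigma)}{|y-x|^2}.
\]
Both quotients are set to zero when all arguments coincide, and the
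tangent plane $T_x\Sigma$ exists for $\HM^m$-almost every $x\in\Sigma$.
For $l\in\{1,\dots,m+2\}$ let
\begin{gather*}
  \E^l_p(\Sigma)=\int_{\Sigma^l}\ \sup_{x_l,\dots,x_{m+1}\in\Sigma}
  \DC(x_0,\dots,x_{m+1})^p\,d\HM^{ml}_{x_0,\dots,x_{l-1}},\\
  \TP_p(\Sigma)=\int_\Sigma\int_\Sigma\Rtp(x,y)^{-p}\,d\HM^m_y\,d\HM^m_x,
  \qquad
  \TP^G_p(\Sigma)=\int_\Sigma\sup_{y\in\Sigma}\Rtp(x,y)^{-p}\,d\HM^m_x .
\end{gather*}
No supremum is taken if $l=m+2$. On $\Sigma^l$ the measure $\HM^{ml}$ is
the product of $l$ copies of $\HM^m$ \cite[3.2.23]{Fed69}. We set $l=2$
for $\TP_p$ and $l=1$ for $\TP_p^G$, so that $l$ always counts the
integrations. With $p_0:=ml$ we then have
\begin{equation}\label{scaling}
  \E(\lambda\Sigma)=\lambda^{p_0-p}\,\E(\Sigma)\qquad\text{for }\lambda>0.
\end{equation}
Throughout, $\E\in\{\E^l_p,\TP_p,\TP_p^G\}$, $p>p_0$, and
$E,d\in(0,\infty)$.

An \emph{ambient $C^1$-isotopy} from $\Sigma$ to $\Sigma'$ is a $C^1$-map
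$H\colon\R^n\times[0,1]\to\R^n$ such that each $H_t=H(\cdot,t)$ is a
diffeomorphism of $\R^n$, $H_0=\Id$, and $H_1(\Sigma)=\Sigma'$.

\begin{introthm}[\textbf{finiteness of isotopy types}]\label{thm:finite}
The members of $\Amn(E,d)$ are $C^1$-submanifolds, and they represent at
most $K$ ambient $C^1$-isotopy types, where
\begin{equation}\label{count}
  \log K\le C(m,n,l,p)\,\big(1+d\,E^{1/(p-p_0)}\big)^n .
\end{equation}
\end{introthm}

This is \cite[Theorem~1]{KSM18}. The bound \eqref{count} is invariant
under scaling, and it implies the estimate for $\log\log K$ given there;
see Remark~\ref{rem:count}. The same tools give
\cite[Theorem~2 and Corollary~1]{KSM18}. We denote the Hausdorff distance
by $\HD$.

\begin{introthm}[\textbf{lower semicontinuity and compactness}]
\label{thm:lsc}
Let $(\Sigma_j)_j\subset\Amn(E,d)$.
\begin{enumerate}
\item[(i)] If $\HD(\Sigma_j,\Sigma)\to0$ for a compact set $\Sigma$, then
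$\Sigma\in\Amn(E,d)$ and $\E(\Sigma)\le\liminf_j\E(\Sigma_j)$. For large
$j$, the manifold $\Sigma_j$ is ambient $C^1$-isotopic to $\Sigma$ and is
its image under a diffeomorphism of $\R^n$; these diffeomorphisms tend to
$\Id$ in $C^1$.
\item[(ii)] If $0\in\Sigma_j$ for all $j$, then a subsequence converges in
this way to a member of $\Amn(E,d)$.
\end{enumerate}
\end{introthm}

\begin{introcor}[\textbf{minimisers}]\label{cor:min}
For each $M_0\in\Amn(E,d)$, the energy $\E$ attains its infimum among the
members of $\Amn(E,d)$ that are ambient isotopic to $M_0$.
\end{introcor}

Finiteness theorems of this kind go back to Cheeger \cite{Che70} for
Riemannian manifolds. Langer \cite{Lan85} treated immersed surfaces with
second fundamental form bounded in $L^p$, $p>2$, and Durumeric
\cite{Dur02} treated $C^{1,1}$-submanifolds whose normal injectivity
radius is bounded below. For curves, a criterion for knot equivalence at
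low regularity was recently found by Blatt, Gilsbach, Reiter and von der
Mosel \cite{BGRM25}.

The proof of Theorem~\ref{thm:finite} in \cite{KSM18} has two parts. The
first is a regularity theorem, quoted from
\cite{SM13,KSM13,Kol15} and preceded by \cite{SM11}, which provides graph
patches of a size determined by the energy. It rests on a uniform lower
bound for the area in small balls, obtained with linking numbers. (David
and Vellis \cite{DV26} have since extended the smoothing effect of the
Menger-type energies to linearly locally contractible manifolds, building
on \cite{Kol15}.) The second part turns Hausdorff closeness into an
isotopy. It smooths the field of normal spaces, constructs quantitative
tubular neighbourhoods, estimates the projection of one manifold onto the
other, and applies an isotopy extension theorem. We replace both parts by
short direct arguments.

\subsection{The strategy of proofs and a result for flat submanifolds}
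The following notion links the two parts. Here $G(n,m)$ is the set of
$m$-dimensional linear subspaces of $\R^n$, and $\B(x,r)$, $\CB(x,r)$ are
the open and the closed ball.

\begin{introdefin}[\textbf{flatness}]\label{def:flat}
A nonempty compact set $\Sigma\subset\R^n$ is \emph{$(\eps,r)$-flat} if
for each $x\in\Sigma$ there are $T\in G(n,m)$ and a $C^1$-map
$f\colon T\cap\B(0,r)\to T^\perp$ with $f(0)=0$, $\|Df\|\le\eps$, and
\[
  \Sigma\cap\B(x,r)=(x+\graph f)\cap\B(x,r).
\]
We call $(T,f)$ a \emph{patch} of $\Sigma$ at $x$.
\end{introdefin}

Such a set is a $C^1$-submanifold. Flatness persists if $\eps$ is
increased or $r$ is decreased.

\begin{introthm}[\textbf{uniform graph patches}]\label{thm:flat}
For each $\eps\in(0,1]$ there is $r=r(\eps,m,n,l,p)>0$ such that every
$\Sigma\in\Lmn$ with $\E(\Sigma)\le E$ is $(\eps,rE^{-1/(p-p_0)})$-flat.
\end{introthm}

\begin{introthm}[\textbf{isotopy of nearby flat sets}]\label{thm:iso}
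Let $C_0:=60\cdot3^{5^n}$ and $0<\eps\le1/(4C_0)$. Suppose that $\Sigma$
and $\Sigma'$ are $(\eps,5r)$-flat and $\HD(\Sigma,\Sigma')\le\eps r$.
Then there is a $C^1$-diffeomorphism $\Phi$ of $\R^n$ with
$\Phi(\Sigma)=\Sigma'$ and
\[
  r^{-1}|\Phi(z)-z|+\|D\Phi(z)-\Id\|\le C_0\,\eps
  \qquad\text{for all }z\in\R^n .
\]
Moreover, $H_t=\Id+t(\Phi-\Id)$ is an ambient $C^1$-isotopy from $\Sigma$
to $\Sigma'$.
\end{introthm}

For Theorem~\ref{thm:flat} we show that if $\Sigma$ contains a bilipschitz
disc around each point, then it is flat at small scales. A flat set in
turn contains such discs, with a \emph{universal} bilipschitz constant.
Alternating these two facts doubles the radius of the patches until it
reaches a value fixed by the energy. No uniform area bound has to be
proved beforehand.

For Theorem~\ref{thm:iso} we start with the identity of $\R^n$ and correct
it in one ball after another. Each correction is a convex combination,
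taken in coordinates in which $\Sigma'$ is a plane. Since a plane is
convex, points already sent into $\Sigma'$ stay in $\Sigma'$. The maps are
defined on all of $\R^n$ from the start, so we need neither normal bundles
nor an extension theorem.

Several ingredients are borrowed. Bounding the volume of simplices by
moving their vertices in small balls is an idea of \cite{SM11,Kol15}.
Summing the angles between approximating planes over dyadic scales is
standard; compare \cite[Proposition~9.1]{DKT01}. Enlarging a graph patch
by means of a supercritical estimate is in the spirit of \cite{Lan85}.
Gluing maps chart by chart is a classical device from the proof of
Cheeger's theorem; see \cite[Chapter~11]{Pet16}. The final count of cubes
is that of \cite{Dur02,KSM18}. Our contribution is the doubling argument,
which covers all the energies at once, and the ambient form of the gluing.
We do not reprove the optimal H\"older exponent of the tangent planes, or
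the H\"older convergence of patches in \cite[Theorem~3]{KSM18}; the
results above do not need them.

Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:flat}
and~\ref{thm:iso} are proved, independently of each other, in
Sections~\ref{sec:flat} and~\ref{sec:iso}. Section~\ref{sec:lsc} deduces
Theorem~\ref{thm:lsc} and Corollary~\ref{cor:min}, and
Section~\ref{sec:count} deduces Theorem~\ref{thm:finite}.
Theorem~\ref{thm:flat} also follows from the regularity theorem quoted in
\cite{KSM18}. A reader who grants that theorem, as is done there, needs
only Sections~\ref{sec:near}, \ref{sec:iso} and~\ref{sec:count} for
Theorem~\ref{thm:finite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Planes and volumes}
We use the same letter for a linear subspace and for the orthogonal
projection onto it, so that $T^\perp=\Id-T$. For $P,Q\in G(n,m)$ one has
\cite[8.9(3)]{All72}
\begin{equation}\label{angle}
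  \|P-Q\|=\|Q^\perp P\|.
\end{equation}
The number $|u_1\wedge\dots\wedge u_k|$ is the volume of the
parallelepiped spanned by the $u_i$, that is, $k!$ times the volume of the
simplex with vertices $0,u_1,\dots,u_k$. If all $u_i,w_i$ have length at
most $a$, then multilinearity gives
\begin{equation}\label{wedge}
  |u_1\wedge\dots\wedge u_k-w_1\wedge\dots\wedge w_k|
  \le k\,a^{k-1}\max_i|u_i-w_i|.
\end{equation}

\subsection{Maps close to the identity}\label{sec:near}
For a $C^1$-map $F$ from an open subset of $\R^n$ to $\R^n$ put
\[
  e[F](z):=|F(z)-z|+\|DF(z)-\Id\|.
\]
The chain rule and the product rule show that
\begin{align}
  e[G\circ F](z)&\le e[F](z)+2\,e[G](F(z))
  &&\text{if } e[F](z)\le1,\label{chain}\\
  e[(1-\varphi)F+\varphi G]&\le3\big(e[F]+e[G]\big)
  &&\text{if } 0\le\varphi\le1,\ |\nabla\varphi|\le2.\label{product}
\end{align}
If $\Phi\colon\R^n\to\R^n$ is of class $C^1$ and
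$\|D\Phi-\Id\|\le\frac12$, then $\Id+t(\Phi-\Id)$ is a diffeomorphism of
$\R^n$ for each $t\in[0,1]$. This follows from the contraction principle
and the inverse function theorem.

\section{Uniform graph patches}\label{sec:flat}

\begin{defin}
A set $\Sigma$ \emph{has $(\theta,r)$-discs} if for each $x\in\Sigma$
there is a map $h$ from the closed ball of radius $r$ about $0$ in $\R^m$
to $\Sigma$, such that $h(0)=x$ and
\[
  \theta|\xi-\eta|\le|h(\xi)-h(\eta)|\le|\xi-\eta|
  \qquad\text{for all }\xi,\eta .
\]
\end{defin}

By compactness, every $\Sigma\in\Lmn$ has $(\theta,r)$-discs for some
$\theta,r\in(0,1]$ depending on $\Sigma$: cover it by finitely many
bilipschitz charts and rescale their domains.

In the next three lemmas we assume that $\Sigma\in\Lmn$ satisfies
$\E(\Sigma)\le1$ and has $(\theta,r)$-discs, with $\theta,r\in(0,1]$.
Constants $C,c>0$ may change from line to line and depend only on
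$\theta,m,n,l,p$. In particular, they do not depend on $r$. We set
\[
  \alpha:=1-p_0/p\in(0,1),\qquad\gamma:=\alpha/2 .
\]

\begin{lem}[\textbf{small simplices are thin}]\label{lem:thin}
If $0<s\le r$, $y_0\in\Sigma$ and
$y_1,\dots,y_{m+1}\in\Sigma\cap\CB(y_0,s)$, then
\[
  |(y_1-y_0)\wedge\dots\wedge(y_{m+1}-y_0)|\le Cs^{m+1+\gamma}.
\]
\end{lem}

\begin{proof}
Let $\delta:=s^{1+\gamma}\le s$ and $A_i:=\Sigma\cap\CB(y_i,\delta)$. The
disc at $y_i$ shows that $\HM^m(A_i)\ge v:=c\,\delta^m$. Since
$(1+\gamma)(\alpha-1)\ge\gamma-1$ and $s\le1$,
\[
  v^{-l/p}=C\delta^{\alpha-1}\le Cs^{\gamma-1}.
\]
We claim that there are points $x_i\in A_i$ with
\begin{equation}\label{goodpoints}
  |(x_1-x_0)\wedge\dots\wedge(x_{m+1}-x_0)|\le Cs^{m+2}\,v^{-l/p}.
\end{equation}
The lemma follows from this by \eqref{wedge}, because replacing the $x_i$
by the $y_i$ changes the left-hand side by at most $Cs^m\delta$. Note that
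any such points $x_i$ have mutual distances at most $4s$.

If $\E=\E^l_p$, then the integrand is at most $v^{-l}$ at some point
$(x_0,\dots,x_{l-1})$ of $A_0\times\dots\times A_{l-1}$. Choose the
remaining $x_i\in A_i$ arbitrarily. Then
$\DC(x_0,\dots,x_{m+1})\le v^{-l/p}$, which gives \eqref{goodpoints}.

If $\E=\TP_p^G$, choose $x_0\in A_0$ with
$\sup_y\Rtp(x_0,y)^{-p}\le v^{-1}$, and choose the other $x_i\in A_i$
arbitrarily. If $\E=\TP_p$, choose $x_0\in A_0$ with
$\int_\Sigma\Rtp(x_0,y)^{-p}\,d\HM^m_y\le v^{-1}$, and then $x_i\in A_i$
with $\Rtp(x_0,x_i)^{-p}\le v^{-2}$. In both cases each $x_i-x_0$ is
within $Cs^2v^{-l/p}$ of its projection to $T_{x_0}\Sigma$. These $m+1$
projections are linearly dependent, so \eqref{wedge} gives
\eqref{goodpoints}.
\end{proof}

\begin{lem}[\textbf{approximating planes}]\label{lem:planes}
For each $x\in\Sigma$ and $0<s\le r$ there is a plane $P(x,s)\in G(n,m)$
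with the following properties.
\begin{enumerate}
\item[(a)] $|P(x,s)^\perp(y-x)|\le Cs^{1+\gamma}$ for all
$y\in\Sigma\cap\CB(x,s)$.
\item[(b)] If $Q\in G(n,m)$ satisfies $|Q^\perp(y-x)|\le ts$ for all
$y\in\Sigma\cap\CB(x,s)$, then $\|P(x,s)-Q\|\le Ct$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=0$. Suppose that $\Sigma\cap\CB(0,s)$ lies within distance $ts$,
$0<t\le1$, of a linear subspace of dimension less than $m$. Then it can be
covered by $Ct^{1-m}$ sets of diameter at most $4ts$. Their preimages
under the map $h$ at $0$ have diameter at most $4ts/\theta$ and cover a
ball of radius $s$ in $\R^m$. Hence $s^m\le Ct^{1-m}(ts)^m$, that is,
$t\ge c$.

We can therefore choose $u_1,\dots,u_m\in\Sigma\cap\CB(0,s)$ successively,
each at distance at least $cs$ from the span of its predecessors. Let
$P=P(0,s)$ be their span and $\omega:=u_1\wedge\dots\wedge u_m$, so that
$|\omega|\ge cs^m$. Since $|P^\perp y|=|\omega\wedge y|/|\omega|$,
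Lemma~\ref{lem:thin} gives (a). By Cramer's rule, a unit vector $w\in P$
has the form $\sum\lambda_iu_i$ with
$|\lambda_i|\le s^{m-1}/|\omega|\le C/s$. In the situation of (b) this
yields $|Q^\perp w|\le Ct$, and \eqref{angle} applies.
\end{proof}

\begin{lem}[\textbf{from discs to patches}]\label{lem:patch}
There is $C_1=C_1(\theta,m,n,l,p)$ such that $\Sigma$ is
$(C_1s^\gamma,s)$-flat whenever $0<s\le r/4$ and $C_1s^\gamma\le1$.
\end{lem}

\begin{proof}
\emph{Step 1: limit planes.} For $s/2\le s'\le s\le r$, property (a) at
scale $s$ and property (b) at scale $s'$ give
$\|P(x,s')-P(x,s)\|\le Cs^\gamma$. Summing a geometric series, we see that
$P(x,s)$ tends to a plane $T_x$ as $s\to0$, and that
$\|P(x,s)-T_x\|\le Cs^\gamma$. Together with (a), this shows
\begin{equation}\label{tangent}
  |T_x^\perp(y-x)|\le C|y-x|^{1+\gamma}
  \qquad\text{for }x,y\in\Sigma,\ |y-x|\le r.
\end{equation}
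Now let $0<s=|y-x|\le r/2$. For $z\in\Sigma\cap\CB(y,s)$, apply
\eqref{tangent} to $z-x$ and $y-x$ to obtain
$|T_x^\perp(z-y)|\le Cs^{1+\gamma}$. By (b),
$\|P(y,s)-T_x\|\le Cs^\gamma$. Hence
\begin{equation}\label{oscillation}
  \|T_y-T_x\|\le C|y-x|^\gamma
  \qquad\text{for }x,y\in\Sigma,\ |y-x|\le r/2.
\end{equation}

\emph{Step 2: the graph.} Fix a point of $\Sigma$, which we take to be
$0$. Let $s\le r/4$, $T:=T_0$ and $\Omega:=\Sigma\cap\B(0,2s)$. By
\eqref{tangent} and \eqref{oscillation} we can choose $C_1$ so that, with
$\eps:=C_1s^\gamma$, all $y,z\in\Omega$ satisfy $\|T_y-T\|\le\eps/2$ and
\[
  |T^\perp(z-y)|\le|T_y^\perp(z-y)|+\|T_y-T\|\,|z-y|
  \le\tfrac\eps2|z-y|.
\]
If $\eps\le1$, it follows that $|T^\perp(z-y)|\le\eps|T(z-y)|$. Thus
$\Omega$ is the graph of an $\eps$-Lipschitz map
$f\colon T(\Omega)\to T^\perp$ with $f(0)=0$.

The projection $T$ is continuous and injective on the $m$-manifold
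$\Omega$, so $T(\Omega)$ is open in $T$ by invariance of domain. Let
$D:=T\cap\B(0,s)$. As $|y|\le\sqrt2\,|Ty|$ on $\Omega$, the set
$D\cap T(\Omega)$ equals $D\cap T(\Sigma\cap\CB(0,\sqrt2s))$, so it is
also closed in $D$. It contains $0$, and therefore $D\subset T(\Omega)$.

Finally, let $y=\xi+f(\xi)$ and $z=\eta+f(\eta)$ with $\xi,\eta\in D$.
Since $\|T_y-T\|\le\frac12$, the plane $T_y$ is the graph of a linear map
$A_y\colon T\to T^\perp$ with $\|A_y\|\le1$. By \eqref{oscillation}, $A_y$
depends continuously on $y$. The map $T^\perp-A_yT$ vanishes on $T_y$, so
\eqref{tangent} gives
\[
  |f(\eta)-f(\xi)-A_y(\eta-\xi)|
  =|(T^\perp-A_yT)\,T_y^\perp(z-y)|\le C|\eta-\xi|^{1+\gamma}.
\]
Hence $f$ is of class $C^1$ on $D$, and $(T,f|_D)$ is the required patch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By \eqref{scaling} we may assume $E=1$. Let $C_*$ be the constant of
Lemma~\ref{lem:patch} for $\theta=\frac1{16}$, and put
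$R:=\min\{\frac14,C_*^{-1/\gamma}\}$. We claim that, for $s\le R$,
\begin{equation}\label{doubling}
  \Sigma\text{ is }(1,s/2)\text{-flat}
  \quad\Longrightarrow\quad
  \Sigma\text{ is }(C_*s^\gamma,s)\text{-flat, and hence }
  (1,s)\text{-flat}.
\end{equation}
Indeed, if $(T,f)$ is a patch at $x$ of radius $s/2$ with $\|Df\|\le1$,
then
\[
  h(\xi):=x+\xi/16+f(\xi/16),\qquad\xi\in T\cap\CB(0,4s),
\]
takes its values in $\Sigma\cap\B(x,s/2)$. These maps show that $\Sigma$
has $(\frac1{16},4s)$-discs, and Lemma~\ref{lem:patch} gives
\eqref{doubling}.

Now fix any $s\le R$. Lemma~\ref{lem:patch}, applied with the discs that
$\Sigma$ has as a Lipschitz manifold, shows that $\Sigma$ is
$(1,2^{-k}s)$-flat for some $k\ge1$ depending on $\Sigma$. After $k$
applications of \eqref{doubling} we find that $\Sigma$ is
$(C_*s^\gamma,s)$-flat. So we may take
$r:=\min\{R,(\eps/C_*)^{1/\gamma}\}$.
\end{proof}

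\section{Isotopies and diffeomorphisms}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By scaling we may assume $r=1$. Note that $\eps<10^{-3}$.

\smallskip
\emph{Step 1: two local maps.} Fix $a\in\Sigma$ and choose $b\in\Sigma'$
with $|a-b|\le\eps$. Let $(T,f)$ be a patch of $\Sigma$ at $a$, and let
$(U,g)$ be a patch of $\Sigma'$ at $b$. Put $P:=b+U$.

The shear $S(z):=z+g(U(z-b))$ is a diffeomorphism of the cylinder
$\{|U(z-b)|<5\}$ onto itself, with inverse $S^{-1}(z)=z-g(U(z-b))$. It
satisfies
\begin{equation}\label{S}
  e[S^{\pm1}]\le6\eps,\qquad
  S(P\cap\B(b,3))\subset\Sigma',\qquad
  S^{-1}(\Sigma'\cap\B(b,3))\subset P .
\end{equation}

Next, $\|U^\perp T\|\le5\eps$. To see this, take a unit vector $\xi\in T$
and a point $y\in\Sigma'$ within distance $\eps$ of
$a+\xi+f(\xi)\in\Sigma$. Then $|(y-b)-\xi|\le3\eps$. So $|y-b|<2$, whence
$|U^\perp(y-b)|\le2\eps$ and $|U^\perp\xi|\le5\eps$.

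On $\B(a,2)$ define
\[
  G(z):=z-f(T(z-a))-U^\perp T(z-a)+(b-a).
\]
We have $|G(z)-z|\le13\eps$, $\|DG-\Id\|\le6\eps$, and
$G(a+\xi+f(\xi))=b+U\xi$. Thus
\begin{equation}\label{G}
  e[G]\le19\eps,\qquad G(\Sigma\cap\B(a,2))\subset P .
\end{equation}

\smallskip
\emph{Step 2: one correction.} Choose a smooth function
$\varphi\colon\R^n\to[0,1]$ with compact support in $\B(a,2)$, such that
$\varphi=1$ on $\B(a,1)$ and $|\nabla\varphi|\le2$. Given a $C^1$-map
$\Phi\colon\R^n\to\R^n$ with $e[\Phi]\le\frac14$, define
\[
  W:=(1-\varphi)\,S^{-1}\circ\Phi+\varphi\,G\quad\text{on }\B(a,2),
  \qquad
  \Phi^+:=\begin{cases}
    S\circ W&\text{on }\B(a,2),\\
    \Phi&\text{elsewhere.}
  \end{cases}
\]
The map $W$ is defined because $\Phi(\B(a,2))\subset\B(b,3)$. By
\eqref{chain}, \eqref{product}, \eqref{S} and \eqref{G},
\[
  e[W]\le3\big(e[\Phi]+12\eps+19\eps\big)<\tfrac9{10}.
\]
So $W$ also takes its values in $\B(b,3)$, and $\Phi^+$ is defined. It is
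of class $C^1$, since $S\circ W=\Phi$ wherever $\varphi=0$. Another use of
\eqref{chain} gives $e[\Phi^+]\le3e[\Phi]+105\eps$ on $\B(a,2)$, and so
\begin{equation}\label{triple}
  e[\Phi^+]+60\eps\le3\big(e[\Phi]+60\eps\big)\quad\text{on }\B(a,2),
  \qquad e[\Phi^+]=e[\Phi]\quad\text{elsewhere}.
\end{equation}
The main property of the correction is that, for $x\in\Sigma$,
\begin{equation}\label{keep}
  x\in\B(a,1)\ \text{ or }\ \Phi(x)\in\Sigma'
  \quad\Longrightarrow\quad\Phi^+(x)\in\Sigma'.
\end{equation}
This is clear if $x\notin\B(a,2)$. Otherwise $G(x)\in P$ by \eqref{G}, and
either $\varphi(x)=1$ or, by \eqref{S}, $S^{-1}(\Phi(x))\in P$. In both
cases $W(x)\in P$, because $P$ is convex. Hence $S(W(x))\in\Sigma'$ by
\eqref{S}.

\smallskip
\emph{Step 3: all corrections.} Let $\{a_1,\dots,a_N\}$ be a maximal
subset of $\Sigma$ with mutual distances at least $1$. The balls
$\B(a_i,1)$ cover $\Sigma$. The balls $\B(a_i,\frac12)$ are disjoint, so
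by comparison of volumes no point lies in more than $5^n$ of the balls
$\B(a_i,2)$.

Start with $\Phi=\Id$ and apply Step~2 at $a_1,\dots,a_N$ in turn. By
\eqref{triple}, the value of $e[\Phi]+60\eps$ at any given point changes
at most $5^n$ times, and each time it is at most tripled. Therefore
$e[\Phi]\le C_0\eps\le\frac14$ at every stage, and Step~2 remains
applicable. By \eqref{keep}, the final map $\Phi$ sends $\Sigma$ into
$\Sigma'$. By Section~\ref{sec:near}, all the maps $\Id+t(\Phi-\Id)$,
$t\in[0,1]$, are diffeomorphisms of $\R^n$.

\smallskip
\emph{Step 4: $\Phi(\Sigma)=\Sigma'$.} The set $\Phi(\Sigma)$ is compact,
and it is open in $\Sigma'$ by the inverse function theorem. So it is a
union of components of $\Sigma'$. Let $y\in\Sigma'$, and choose
$x\in\Sigma$ with $|x-y|\le\eps$. Then $\Phi(x)\in\Sigma'\cap\B(y,1)$.
Both $\Phi(x)$ and $y$ lie in the part of the patch at $y$ over the unit
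disc, which is a connected subset of $\Sigma'$. Hence $y\in\Phi(\Sigma)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:iso} also contains \cite[Theorem~4]{KSM18}. Suppose that
$\Sigma$ and $\Sigma'$ have patches of radius $R$ with
$\|Df(\xi)\|\le L|\xi|^\tau$ for some $\tau\in(0,1]$, and that
$\rho:=\HD(\Sigma,\Sigma')>0$ is small. Take $r=\rho^{1/(1+\tau)}$ and
$\eps=(1+5L)\rho^{\tau/(1+\tau)}$. Then $\Phi$ has bilipschitz constant at
most $1+2C_0(1+5L)\rho^{\tau/(1+\tau)}$. The exponent obtained in
\cite{KSM18} is $\tau/2\le\tau/(1+\tau)$.
\end{rem}

\section{Semicontinuity and compactness}\label{sec:lsc}

Apply Theorems~\ref{thm:flat} and~\ref{thm:iso} with $\eps=\eta/C_0$ and a
sufficiently small $r\le1$. This gives, for each $\eta\in(0,\frac14]$, a
number $\rho(\eta)>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $\Sigma,\Sigma'\in\Amn(E,d)$ and
$\HD(\Sigma,\Sigma')\le\rho(\eta)$, then $\Sigma'=\Phi(\Sigma)$ for a
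diffeomorphism $\Phi$ of $\R^n$ with $e[\Phi]\le\eta$. In particular,
$\Sigma$ and $\Sigma'$ are ambient $C^1$-isotopic.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
(i) Pass to a subsequence along which $\E(\Sigma_j)$ tends to its lower
limit and $\HD(\Sigma_j,\Sigma_{j+1})\le\rho(4^{-j})$ for all $j\ge1$. By
$(*)$, $\Sigma_{j+1}=\Phi_j(\Sigma_j)$ with $e[\Phi_j]\le4^{-j}$. Put
$\Psi_1:=\Id$ and $\Psi_{j+1}:=\Phi_j\circ\Psi_j$. Then
$\|D\Psi_j\|\le\prod_{i\ge1}(1+4^{-i})<\frac32$, and so
\[
  |\Psi_{j+1}-\Psi_j|\le4^{-j},\qquad
  \|D\Psi_{j+1}-D\Psi_j\|\le\tfrac32\,4^{-j}.
\]
Thus $\Psi_j$ converges in $C^1$ to a map $\Psi$ with
$\|D\Psi-\Id\|\le\frac12$, which is a diffeomorphism. As
$\Sigma_j=\Psi_j(\Sigma_1)$, we get $\Sigma=\Psi(\Sigma_1)$. So $\Sigma$
is a compact $C^1$-submanifold, and $\diam\Sigma\le d$.

By the area formula,
\[
  \E(\Sigma_j)=\int_{\Sigma_1^l}\big(\sup\kappa_j\big)^p\,
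  \prod_{i=0}^{l-1}J_j(x_i)\ d\HM^{ml}.
\]
Here $J_j$ is the Jacobian of $\Psi_j|_{\Sigma_1}$, and the supremum is
over those variables in $\Sigma_1$ that are not integrated, if any. The
function $\kappa_j$ is, according to the energy,
\[
  \DC\big(\Psi_j(x_0),\dots,\Psi_j(x_{m+1})\big)
  \quad\text{or}\quad
  \frac{2\dist\big(\Psi_j(x_1)-\Psi_j(x_0),\,
        D\Psi_j(x_0)\,T_{x_0}\Sigma_1\big)}
       {|\Psi_j(x_1)-\Psi_j(x_0)|^2},
\]
and it is zero when all its arguments coincide. The same formula holds for
$\Sigma$, with functions $\kappa$ and $J$ formed from $\Psi$. We have
$\kappa_j\to\kappa$ and $J_j\to J>0$ pointwise, and hence
$\sup\kappa\le\liminf_j\sup\kappa_j$. Fatou's lemma gives
$\E(\Sigma)\le\liminf_j\E(\Sigma_j)\le E$.

Thus $\Sigma\in\Amn(E,d)$. The remaining assertions follow from $(*)$,
applied to $\Sigma$ and the members of the original sequence.

(ii) The nonempty compact subsets of $\CB(0,d)$ form a compact space with
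respect to $\HD$ (Blaschke's selection theorem). Now apply (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Translate the members of a minimising sequence so that they contain $0$.
By Theorem~\ref{thm:lsc}, a subsequence converges to some
$\Sigma\in\Amn(E,d)$ which is ambient isotopic to $M_0$ and whose energy
does not exceed the infimum.
\end{proof}

\section{Counting the isotopy types}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $\eps:=1/(4C_0)$. By Theorem~\ref{thm:flat}, every
$\Sigma\in\Amn(E,d)$ is $(\eps,5r)$-flat, where
$r=c(m,n,l,p)\,E^{-1/(p-p_0)}$. In particular, it is a $C^1$-submanifold.
Translations do not change the isotopy type, so it suffices to consider
manifolds contained in $[-d,d]^n$.

Divide this cube into $k^n$ congruent closed cubes, where
$k:=\lceil2d\sqrt n/(\eps r)\rceil$. Each of them has diameter at most
$\eps r$. Two manifolds that meet exactly the same small cubes are at
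Hausdorff distance at most $\eps r$, and so they are ambient
$C^1$-isotopic by Theorem~\ref{thm:iso}. The number of isotopy types is
therefore at most $K:=2^{k^n}$, and this number satisfies \eqref{count}.
\end{proof}

\begin{rem}[\textbf{explicit bounds}]\label{rem:count}
With $\alpha=1-p_0/p$ we have
$1+dE^{1/(p-p_0)}\le(1+d)(1+E^{1/p})^{1/\alpha}$. Hence \eqref{count}
implies
\[
  \log\log K\le C(m,n,l,p)\Big(|\log d|+\log\big(E^{1/p}+1\big)+1\Big),
\]
which is the estimate stated in \cite{KSM18}. The inverse mesh size
computed there grows like $(E^{1/p}+1)^{2(2\alpha+1)/\alpha^2}$, and ours
grows like $(E^{1/p})^{1/\alpha}$. We have not tried to optimise the
dimensional constant $C_0$.
\end{rem}

\end{document}
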